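# EXISTENCE AND COLLAPSE IN THE COLLECTIVE QUANTIZATION OF THE SU(2) SKYRME MODEL

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine for which operator orderings the quantum energy of the hedgehog Skyrmion has a minimum. For massless pions, and for massive pions with $2m_\pi\le eF_\pi$, we prove that a minimum exists if and only if the rotational coefficient lies in a bounded interval. The upper end is the infrared threshold. The lower end is a collapse threshold, independent of the pion mass, which we enclose between two closed expressions differing by less than one per cent. In the chiral limit, an ordering that binds both the Nucleon and the Delta exists if and only if $e<e_c$, where $4.74<e_c<4.76$.

PACS number(s): 12.39.Dc, 11.10.Ef, 11.10.Lm

## 1. Introduction

The Skyrme Model$^{1}$ describes a baryon as a soliton of the pion field, which acquires spin and isospin when its rotations are quantized$^{2}$. The profile is usually taken from the classical mass. If the full quantum energy is varied instead, there is no minimum for massless pions$^{3}$. Ananias Neto$^{4}$ proposed to remove this infrared problem with a family of orderings of the momentum operator, which add a constant to the rotational spectrum. A related family appears in ref. 5. His criterion comes from the linearized equation at large distance, and it leaves open whether a minimum exists.

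Other remedies have been studied by asymptotic and numerical methods. With a pion mass$^{6}$, rotating solutions are found up to a maximal spin$^{7,8}$. A different quantization, whose negative correction is not of the form treated here, gives numerical solutions for a limited range of the Skyrme parameter$^{9}$. The rigorous existence and uniqueness results known to us for the hedgehog profile concern the static massless case. Existence was proved by Kapitanski and Ladyzhenskaya$^{10}$, and uniqueness in degree one by McLeod and Troy$^{11}$. Jeong$^{12}$ recently obtained uniqueness in every degree, using convexity in the inverse profile.

Here we solve the existence problem of ref. 4 for an arbitrary ordering constant, and we include the pion mass. We will see that the asymptotic criterion is not sufficient, because too negative a constant makes the soliton collapse. We will also prove that the maximal spin of refs. 7 and 8 is, for $2m_\pi\le eF_\pi$, the exact threshold for the existence of a hedgehog minimum.

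## 2. Minimization of the Quantum Hamiltonian

We take the hedgehog $U=\exp(i\tau\cdot\hat{\bf x}\,F)$ and set

$$r=\tfrac12 eF_\pi|{\bf x}|,\qquad m=\frac{2m_\pi}{eF_\pi},\qquad u=\cos F,\qquad s=\sin^2F .$$

The classical mass and the moment of inertia are$^{2,8}$ $M=\pi F_\pi\mathcal M/e$ and $\lambda=16\pi I/(3e^3F_\pi)$, where

$$\mathcal M=\int_0^\infty\Big[(r^2+2s)F'^2+2s+\frac{s^2}{r^2}+2m^2r^2(1-u)\Big]dr,\qquad I=\int_0^\infty s\,\big[r^2(1+F'^2)+s\big]dr. \tag{1}$$

A *profile* is a locally absolutely continuous real function with $F(0^+)=\pi$, $F(\infty)=0$ and finite $\mathcal M$ and $I$. It need not be monotonic.

Quantization of the collective coordinates gives the levels

$$E=M+\frac{n}{8\lambda},\qquad n=l(l+2)+c, \tag{2}$$

with $l=1$ for the Nucleon and $l=3$ for the Delta. The ordering constant is $c=0$ in ref. 2. In ref. 4 it depends on a free parameter $\alpha$,

$$c=-\frac{5\alpha(2\alpha-3)}{(1+\alpha)^2}. \tag{3}$$

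We allow any real $c$. In units of $\pi F_\pi/e$ the energy is

$$\mathcal E_\kappa=\mathcal M+\frac{\kappa}{I},\qquad \kappa=\frac{3e^4n}{128\pi^2}, \tag{4}$$

and we write $\varepsilon(\kappa)$ for its infimum over all profiles.

**An auxiliary problem.** We first minimize

$$P_\nu=\mathcal M-\nu I,\qquad -\infty<\nu\le\nu_*=\min(1,m^2). \tag{5}$$

For $\nu>0$ this is the analogue of the pseudoenergy of ref. 13, where the same two restrictions on the frequency occur. With $\mu=\max(-\nu,0)$ and $\gamma=1-\nu s$, the density of $P_\nu$ is $KF'^2+Q+B+Vr^2$, where

$$K=\gamma r^2+2s,\qquad Q=\frac{s^2}{r^2}+\mu sr^2,\qquad B=2s-\nu s^2,\qquad V=2m^2(1-u)-(\nu+\mu)s. \tag{6}$$

We have $\gamma\ge u^2$, $K\ge\min(r^2,2)$ and $B\ge s$. The function $V$ vanishes at $F=0$ and is nondecreasing on $[0,\pi]$.

Consider for the moment only nonincreasing functions going from $\pi$ to $0$, with $P_\nu$ finite. The density is at least $2u'^2$. It is also at least $u^2r^2F'^2+s\ge r\,|(u|u|)'|$. Hence

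$$1+u(r)\le\sqrt{rP_\nu/2},\qquad 1-u(r)|u(r)|\le P_\nu/r. \tag{7}$$

A minimizing sequence is bounded in $H^1$ on compact subintervals of $(0,\infty)$, so a subsequence converges there weakly and uniformly. By (7) the limit keeps the boundary values, and by lower semicontinuity it is a minimizer $F$ in this class.

Reparametrizations $r\to r+\epsilon\,\xi(r)$, with $\xi$ smooth and compactly supported, preserve the class. They give, in the sense of distributions,

$$(KF'^2-Q-B-Vr^2)'=-(K_rF'^2+Q_r+2Vr),$$

where the subscripts $r$ and $F$ denote partial derivatives. Thus $F'^2$ is continuous, and $F$ is $C^1$ because $F'\le0$. The integrable function $\eta=KF'^2-Q$ is then $C^1$, with

$$\eta'=-(K_rF'^2+Q_r)+(B_F+V_Fr^2)F'. \tag{8}$$

Wherever $F'\ne0$, eq. (8) is equivalent to the Euler-Lagrange equation and $F$ is smooth.

On the interval $\mathcal J$ where $0<F<\pi$ we put $w=-rF'/\sin F\ge0$ and $\sigma=s/r^2$. A dot denotes $d/dt$, with $t=\ln r$. Then

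$$\dot u=sw,\qquad \dot\sigma=-2\sigma(1+uw),\qquad \eta=s\big[(\gamma+2\sigma)w^2-\sigma-\mu r^2\big]. \tag{9}$$

Where $w>0$ the Euler-Lagrange equation reads

$$(\gamma+2\sigma)\dot w=(2\sigma-\gamma)w+u\big[(2\gamma-1+4\sigma)w^2-2\sigma-2\gamma\big]-r^2(m^2-\nu u). \tag{10}$$

Since $w$ is the $t$-derivative of ${\rm artanh}\,u$, it is unbounded near any end of $\mathcal J$ other than $0$ or $\infty$.

Suppose that $\mathcal J$ extends to infinity. For large $r$ and $0<w\le7/4$, eq. (10) gives $\dot w\le w^2-w-2+o(1)\le-1/2$. If $w\le7/4$ at such a point, $w$ would reach zero and stay there, contradicting $F(\infty)=0$. Therefore

$$w>7/4\ \text{ for large } r,\qquad s=O(r^{-7/2}). \tag{11}$$

**A lower bound for the slope.** The main estimate is

$$\eta\ge0\quad\text{on }\mathcal J,\qquad\text{for every }\nu\le\nu_* . \tag{12}$$

For $m=\nu=0$ a stronger inequality is due to McLeod and Troy$^{11}$. We treat the two signs of $\nu$ separately.

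*Case $\nu\ge0$.* By (9) it is enough to show that $w\ge1$. Equation (10) can be written as

$$(\gamma+2\sigma)\dot w=(1+u)Y+(1-w)\big[\gamma-2\sigma-u(2\gamma-1+4\sigma)(1+w)\big], \tag{13}$$

$$Y=2\sigma-1+\nu(1-u)-(m^2-\nu)\frac{r^2}{1+u}-\nu\,\frac{r^2(1-u)}{1+u}.$$

The two fractions have logarithmic $t$-derivatives $2-(1-u)w$ and $2-2w$. Together with (9), this shows that $Y$ decreases strictly while $w<1$.

Let $(r_1,r_2)$ be a maximal subinterval of $\mathcal J$ on which $w<1$. By (11) and the remark after (10), $r_2$ is interior to $\mathcal J$, and $r_1$ is either interior or zero. At $r_2$ we have $w=1$ and $\dot w\ge0$. Hence $Y(r_2)\ge0$, and $Y>0$ on the interval.

If $r_1$ is interior, then $w=1$ and $Y>0$ there. This gives $\dot w(r_1)>0$, which is impossible.

If $r_1=0$, then $u\to-1$ and $\gamma\to1$ at that end. For small $r$, eq. (13) gives $\dot w\ge(1-w)/2$ wherever $w>0$. Followed towards the origin, $w$ reaches zero at a positive radius and stays there. This contradicts $F(0^+)=\pi$.

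*Case $\nu=-\mu<0$.* Now $\gamma\ge1$. Define

$$x=\frac\sigma\gamma,\qquad y=\frac{\mu r^2}{\gamma},\qquad W=\sqrt{\frac{x+y}{1+2x}},$$

so that $\eta<0$ means $w<W$. Equation (8) becomes

$$\dot\eta=2s\big[\sigma-\mu r^2-\gamma w^2-2\gamma uw-m^2r^2w\big]. \tag{14}$$

Let $(r_1,r_2)$ be a maximal subinterval of $\mathcal J$ on which $\eta<0$. On it $w^2<W^2\le\max(1/2,y)$, so each end is interior to $\mathcal J$, or $0$, or $\infty$.

If $r_2=\infty$, eq. (14) makes $\eta$ negative and decreasing for large $r$, so that it is not integrable.

If $r_1=0$, then $w^2\le1/2$ near the origin, and $\sigma\to\infty$ by (9). For small $r$ it follows that

$$\dot\eta+\eta=s\big[\sigma(1+2w^2)-3\mu r^2-\gamma w^2-4\gamma uw-2m^2r^2w\big]>0 .$$

Thus $r\eta$ is negative and increasing there, and again $\eta$ is not integrable.

Both ends are therefore interior. At a zero of $\eta$, eq. (14) gives $\dot\eta=4s\gamma WZ$, where

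$$Z(x,y,u)=xW-\frac yW-u-\frac{m^2y}{2\mu}=\frac{x(1-W^2)}{W}-W-u-\frac{m^2y}{2\mu}. \tag{15}$$

Hence $Z(r_1)\le0\le Z(r_2)$. We obtain a contradiction by showing that $\dot Z<0$ at every zero of $Z$ in $[r_1,r_2]$.

At such a zero the second form of (15) forces $W<1$, and so $w<1$. Consequently

$$\frac{\dot x}{x}=-2\Big(1+\frac{uw}{\gamma}\Big)<0,\qquad \frac{\dot y}{y}=2+2uw\,\frac{\gamma-1}{\gamma}>0,\qquad \dot u\ge0 .$$

Put $D=(x+y/W^2)/(1+2x)$. Since $x+y/W^2=1+3x-x/W^2$, we have $0<D<1$. Differentiating the first form of (15),

$$\frac{\partial Z}{\partial x}=(1-D)W+\frac{D}{2W}>0,\qquad \frac{\partial Z}{\partial y}=\frac{D-2}{2W}-\frac{m^2}{2\mu}<0,\qquad \frac{\partial Z}{\partial u}=-1 .$$

So $\dot Z<0$, and (12) is proved.

By (12), $F'<0$ on $\mathcal J$, and the Euler-Lagrange equation holds on all of $\mathcal J$. At a finite nonzero end of $\mathcal J$ we would have $F'=0$ and $F\in\{0,\pi\}$. Uniqueness for the initial value problem would then make $F$ constant. Thus $\mathcal J=(0,\infty)$.

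Moreover $\int r^2s\,dr<\infty$ by (11), and the other terms of $I$ are bounded by a multiple of $P_\nu$. So $F$ is a profile.

To find the tail, put $v=w/r$. Equation (10) gives $v'=(1+o(1))v^2-(m^2-\nu)+o(1)$. Unless $v\to\sqrt{m^2-\nu}$, the solution blows up or changes sign at a finite radius. When $\nu=m^2$, the last term of (10) tends to zero by (11), and the same reasoning gives $w\to2$. Hence

$$\ln F\sim-\sqrt{m^2-\nu}\;r\quad(\nu<m^2),\qquad\qquad \ln F\sim-2\ln r\quad(\nu=m^2). \tag{16}$$

**Global minimality and uniqueness.** We now compare $F$ with an arbitrary profile $G$. As in refs. 11 and 12, the angle is taken as the independent variable, and as in ref. 12 the conclusion comes from convexity. Here the convexity enters through a bound of Bogomolny type built from $F$, so that only $F$ has to satisfy (12). Bounds built from the solution itself have also been used for planar magnetic skyrmions$^{14}$.

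Replacing $G$ by $\arccos(\cos G)$ does not change the integrals (1), so we assume $0\le G\le\pi$. For $0<f<\pi$, let $R(f)$ be the inverse function of $F$, and define

$$h(f)=\eta(R(f))\ge0,\qquad S(f,r)=2\sqrt{K(f,r)\,[\,h(f)+Q(f,r)\,]},$$

$$T(f,r)=S(f,r)+\big[B_F(f)-h'(f)\big]r+\tfrac13V_F(f)\,r^3. \tag{17}$$

Because $h\ge0$, the square $S^2$ is a combination of $r^4,r^2,1,r^{-2}$ with nonnegative coefficients, the last one positive. So $S$ is the Euclidean norm of a vector of nonnegative convex functions of $r$, one of them positive and strictly convex. Therefore $S$ is strictly convex in $r$. So is $T$, since $V_F\ge0$.

At $r=R(f)$ we have $h+Q=KF'^2$ and $S_r=(K_rF'^2+Q_r)/|F'|$. Equation (8) then says exactly that $T_r=0$. Hence

$$T(f,r)>T(f,R(f))\qquad\text{for } r\ne R(f). \tag{18}$$

Let $\rho(f)$ be the length of the set $\{r:G(r)>f\}$. It lies between the first and the last solution of $G(r)=f$. By convexity and positivity of $S$,

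$$N(f)=\sum_{G(r)=f}S(f,r)-S(f,\rho(f))\ge0,$$

with equality only if that solution is unique. Since $\int_{G>f}r^2dr\ge\rho^3/3$, we also have

$$\int_0^\infty V(G)\,r^2dr\ge\frac13\int_0^\pi V_F\,\rho^3df .$$

Fix $0<a<b<\pi$. On the set $a<G\le b$ we use $KG'^2+Q\ge S|G'|-h$. Outside it we drop the nonnegative terms $KG'^2+Q+B$. We then apply the area formula to $S|G'|$, and to $g=B-h$ the identity

$$\int_{a<G\le b}g(G)\,dr=g(a)\rho(a)-g(b)\rho(b)+\int_a^bg'\rho\,df .$$

The result is

$$P_\nu[G]\ge\int_a^b\big[T(f,\rho)+N\big]df-h(a)\rho(a)-B(b)\rho(b). \tag{19}$$

For $F$ the pointwise bound is an equality. If $P_\nu^{ab}[F]$ is the contribution of the region $a<F\le b$, integration by parts gives

$$\int_a^bT(f,R)\,df\ge P_\nu^{ab}[F]-B(a)R(a)-\tfrac13V(a)R(a)^3-h(b)R(b). \tag{20}$$

All the boundary terms vanish along suitable sequences $a\to0$ and $b\to\pi$:

- $B(b)\rho(b)\to0$ because $B(\pi)=0$.
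- $B(a)R(a)$ and $V(a)R(a)^3$ tend to zero by (11).
- $\liminf h(b)R(b)=0$ because $\eta$ is integrable at the origin.
- $\liminf h(a)\rho(a)=0$. Indeed, $\int r^2\sin^2G\,dr<\infty$ gives $\rho(a)=O(a^{-2/3})$. If $h(a)a^{-2/3}$ stayed above a positive constant, the bound $\eta\le2r^2F'^2$ would give $(F^{2/3})'\le-C/r$ for large $r$, with $C>0$. This is impossible for a positive function.

Combining (19) and (20),

$$P_\nu[G]-P_\nu[F]\ge\int_0^\pi\big[T(f,\rho)-T(f,R)+N\big]df\ge0. \tag{21}$$

Equality requires $G(R(f))=f$ for almost every $f$, that is, $G=F$. In that case the original $G$ never meets a multiple of $\pi$, so it was not changed by the replacement made above.

Thus $P_\nu$ has exactly one minimizing profile. We call it $\Phi_\nu$ and write $p(\nu)=P_\nu[\Phi_\nu]$ and $I(\nu)=I[\Phi_\nu]$.

For $\nu_1<\nu_2$, testing each functional with the minimizer of the other gives

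$$(\nu_2-\nu_1)\,I(\nu_1)\le p(\nu_1)-p(\nu_2)\le(\nu_2-\nu_1)\,I(\nu_2). \tag{22}$$

So $I(\nu)$ is nondecreasing and bounded by $I(\nu_*)$, and $p$ is continuous.

The function $I(\nu)$ is continuous too. If $\nu_j\to\nu$, then $\Phi_{\nu_j}$ is a minimizing sequence for $P_\nu$. It converges to $\Phi_\nu$ by the compactness argument after (7) and by uniqueness. Lower semicontinuity of $I$, with monotonicity, gives continuity from the left. For $\nu<\nu_*$ write $P_\nu=P_{\nu_*}+(\nu_*-\nu)I$. Both terms are lower semicontinuous and their sum converges to $p(\nu)$, so $I(\nu_j)\to I(\nu)$.

**The collapse constant.** The parts of (1) that come from the Skyrme term are

$$M_4=\int_0^\infty\Big(2u'^2+\frac{s^2}{r^2}\Big)dr,\qquad I_4=\int_0^\infty(r^2u'^2+s^2)\,dr,\qquad s=1-u^2 .$$

Their product is invariant under dilations. We define

$$\kappa_-=\inf M_4I_4=\tfrac14\big(\inf X\big)^2,\qquad X=M_4+I_4, \tag{23}$$

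where $u$ is locally absolutely continuous and goes from $-1$ at the origin to $1$ at infinity. Truncation allows us to take $|u|\le1$.

For a lower bound let $\zeta=(1+\sqrt{17})/4$, so that $\zeta^2-\zeta/2=1$, and put $z=\zeta r-2/r$ and $z_0=\sqrt2\,(1+\zeta)$. Then

$$1+\frac1{r^2}=\zeta^2+\frac2{r^2}-\frac{z'}2,\qquad (2+r^2)\Big(\zeta^2+\frac2{r^2}\Big)=z^2+z_0^2 .$$

We insert the first identity in $X$ and integrate the term $-z's^2/2$ by parts. The boundary values $zs^2$ vanish along suitable sequences when $X$ is finite. Using the second identity and then $\sqrt{z^2+z_0^2}\ge|zu|+z_0\sqrt s$, we obtain

$$X\ge\int_0^\infty2s|u'|\Big(\sqrt{z^2+z_0^2}-|zu|\Big)dr\ge2z_0\int_{-1}^1(1-u^2)^{3/2}du=\frac{3\pi z_0}{4}. \tag{24}$$

For an upper bound take $u=\tanh(t/\theta)$. Then $M_4$ and $I_4$ are respectively $1+2/\theta^2$ and $1+1/\theta^2$ times the Beta integral

$$\int_{-\infty}^{\infty}\frac{\exp t}{\cosh^4(t/\theta)}\,dt=\frac{\pi\theta^2(4-\theta^2)}{6\sin(\pi\theta/2)} .$$

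With $\theta=9/10$ the two bounds are

$$14.439<\frac{9\pi^2(21+5\sqrt{17})}{256}\le\kappa_-\le\frac{\pi^2(2+\theta^2)(1+\theta^2)(4-\theta^2)^2}{36\sin^2(\pi\theta/2)}<14.546 . \tag{25}$$

This constant governs $p(\nu)$ at large negative $\nu$:

$$p(-k^2)>2k\sqrt{\kappa_-}\quad(k\ge0),\qquad p(-k^2)=2k\sqrt{\kappa_-}+O(k^{-1/2})\quad(k\to\infty). \tag{26}$$

The first statement follows from $P_{-k^2}>M_4+k^2I_4$.

For the second, note that $1+u\le\sqrt{rX/2}$ and $1-u\le\sqrt{X/r}$. The argument after (7) therefore gives a minimizer of $X$. It satisfies

$$\ddot u+\frac{r^2-2}{r^2+2}\,\dot u+2\,\frac{r^2+1}{r^2+2}\,u(1-u^2)=0, \tag{27}$$

and $|u|<1$ by uniqueness for the initial value problem.

Each of $1\pm u$ is thus a positive solution, for all real $t$, of a linear homogeneous equation with bounded coefficients. Its logarithmic derivative is bounded, since otherwise the associated Riccati equation would blow up at a finite $t$. So $|\dot u|\le Cs$.

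At large $r$ the function $\omega=1-u$ obeys $\ddot\omega+(1+o(1))\dot\omega=(4+o(1))\omega$, for which $r^{-2}$ is a supersolution. The maximum principle gives $\omega=O(r^{-2})$. Hence $F_*=\arccos u$ satisfies $F_*=O(1/r)$ and $|F_*'|\le C\sin F_*/r$.

Cut $F_*$ off smoothly between $L$ and $2L$, and call the resulting profile $F_L$. It has $X\le2\sqrt{\kappa_-}+O(L^{-3})$, and all the remaining integrals in (1) are $O(L)$. The trial profile $F_L(kr)$ gives

$$p(-k^2)\le2k\sqrt{\kappa_-}+O(kL^{-3}+L/k).$$

The choice $L=\sqrt k$ proves (26).

**Negative $\kappa$.** For $\kappa<0$ we have $\kappa/I=\min_{k\ge0}\big(k^2I-2k\sqrt{|\kappa|}\big)$. Exchanging the two minimizations,

$$\varepsilon(\kappa)=\inf_{k\ge0}\Big[p(-k^2)-2k\sqrt{|\kappa|}\Big]. \tag{28}$$

The minimizers of $\mathcal E_\kappa$ are exactly the profiles $\Phi_{-k^2}$ for which $k$ attains this infimum, and then $k=\sqrt{|\kappa|}/I$.

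By (26), the infimum is $-\infty$ if $|\kappa|>\kappa_-$. If $|\kappa|=\kappa_-$, it is zero and is not attained.

If $|\kappa|<\kappa_-$, the bracket is continuous, positive and tends to infinity with $k$, so it has a minimum. The minimum is not at $k=0$, because $p(-k^2)\le p(0)+k^2I(0)$. Equations (26) and (28) also show that $\varepsilon(\kappa)\to0$ as $\kappa\downarrow-\kappa_-$.

The function $\varepsilon$ is concave, being an infimum of affine functions. Each minimizer supplies a supporting line of slope $1/I$. Where $\varepsilon$ is differentiable, this fixes $I$, hence $\nu=\kappa/I^2$, and hence the profile. A concave function is differentiable outside a countable set.

**Nonnegative $\kappa$.** For $\kappa\ge0$ and $0\le\nu\le\nu_*$, every profile satisfies

$$\mathcal E_\kappa=P_\nu+2\sqrt{\kappa\nu}+\frac{(\sqrt\kappa-\sqrt\nu\,I)^2}{I}\ge p(\nu)+2\sqrt{\kappa\nu}. \tag{29}$$

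Equality holds if and only if the profile is $\Phi_\nu$ and $\kappa=\nu I(\nu)^2$. The function $\nu I(\nu)^2$ is continuous and strictly increasing on $[0,\nu_*]$. So there is exactly one minimizer for each $\kappa$ in $[0,\kappa_+]$, where

$$\kappa_+=\nu_*\,I(\nu_*)^2 . \tag{30}$$

This number is finite, and it vanishes only for $m=0$.

Now let $m\le1$ and $\kappa>\kappa_+$. Then (29) with $\nu=m^2$ is strict for every profile. Nevertheless its right side is the infimum. To see this, add to $\Phi_{m^2}$ the distant cloud

$$\sqrt\Omega\,L^{-3/2}\chi(r/L),$$

with $\chi$ smooth, supported in $(1,2)$, and $\int r^2\chi^2dr=1$. As $L\to\infty$ the gradient, nonlinear and cross terms vanish, so $I$ increases by $\Omega$ and $\mathcal M$ by $m^2\Omega$. For $m>0$ choose $\Omega=\sqrt\kappa/m-I(m^2)$, which is positive. For $m=0$ let $\Omega\to\infty$ afterwards; this is the instability of ref. 3. In both cases the energy tends to $p(m^2)+2m\sqrt\kappa$.

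We have proved the following.

> **Theorem.** Let $m\ge0$, and let $\kappa_-$ and $\kappa_+$ be given by (23) and (30).
>
> (i) For $\kappa<-\kappa_-$ the energy (4) is unbounded below. For $\kappa=-\kappa_-$ its infimum is zero and is not attained.
>
> (ii) For $-\kappa_-<\kappa\le\kappa_+$ it has a positive minimum. Every minimizer is $\Phi_\nu$ with $\nu=\kappa/I^2$. It is smooth and strictly decreasing for $r>0$, with the tail (16). The minimizer is unique for all such $\kappa\ge0$, and for all such $\kappa<0$ outside an at most countable set.
>
> (iii) For $m\le1$ and $\kappa>\kappa_+$ the infimum is $p(m^2)+2m\sqrt\kappa$ and is not attained.

The condition $m\le1$ includes the standard value$^{6,8}$ $m=0.526$.

**The Nucleon and the Delta.** For massless pions, the level $l$ has a minimizing profile if and only if

$$-\frac{\Gamma}{e^4}<l(l+2)+c\le0,\qquad \Gamma=\frac{128\pi^2}{3}\,\kappa_-,\qquad 6080<\Gamma<6126 . \tag{31}$$

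The criterion of ref. 4 for the Nucleon is $\alpha>(21+5\sqrt{21})/14$ or $\alpha<(21-5\sqrt{21})/14$. This is the strict form of the right inequality alone.

The left inequality matters at realistic couplings. Every $\alpha\le-2/7$ with $\alpha\ne-1$ meets that criterion, and by (3) it gives $c\le-10$. At the value $e=5.45$ of ref. 2 we have $7e^4>6175>\Gamma$. For all these orderings the Nucleon energy is unbounded below.

By (31), the Nucleon and the Delta both have minimizers exactly when $-3-\Gamma/e^4<c\le-15$. Such a constant exists if and only if

$$e<e_c=(\Gamma/12)^{1/4},\qquad 4.74<e_c<4.76 . \tag{32}$$

For every $c\le-15$, exactly one pair $(e,F_\pi)$ reproduces the two masses. Indeed, the function $\psi(\tau)=-\ln\varepsilon(-\tau)$ is continuous, convex and strictly increasing on $[0,\kappa_-)$, and it diverges at $\kappa_-$. We have

$$\ln(E_\Delta/E_N)=\psi(|\kappa_N|)-\psi(|\kappa_\Delta|),$$

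and both arguments are proportional to $e^4$. So the mass ratio increases strictly from $1$ to $\infty$ over the allowed range of $e$. This fixes $e$, and the overall scale fixes $F_\pi$.

Such a fit constrains the pion cloud. By (16) the Nucleon profile decays with the effective mass

$$m_{\rm eff}^2=m_\pi^2+q^2,\qquad q^2=\frac{d}{6\lambda_N^2},\qquad d=-3-c .$$

Assume that $d>0$, that $m\le1$, and that the Nucleon minimizer exists. Let $E(n)$ be the infimum of (2).

Using the Nucleon profile as a trial function gives $E(n)-E_N\le(n+d)/(8\lambda_N)$. Adding a distant cloud to $\Phi_0$, or using $\Phi_0$ itself when $\sqrt\kappa\le mI(0)$, gives $\varepsilon(\kappa)\le\varepsilon(0)+2m\sqrt\kappa$. In physical units this is $E(n)-E(0)\le m_\pi\sqrt{3n/8}$ for $n\ge0$. For $d<12$ it follows that

$$E_\Delta-E_N\le\sqrt{3/8}\,\Big(\tfrac12q\sqrt d+m_\pi\sqrt{12-d}\Big).$$

For $d\ge12$ the first estimate alone gives $E_\Delta-E_N\le3q/\sqrt8$. With the Cauchy-Schwarz inequality, both cases yield

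$$(E_\Delta-E_N)^2\le\tfrac98\big(m_{\rm eff}^2+3m_\pi^2\big). \tag{33}$$

A bound on this splitting for $c=0$ was found by Braaten and Ralston$^{7}$. In the chiral limit, (33) shows that the observed $293$ MeV requires $m_{\rm eff}\ge276$ MeV.

## 3. Conclusion

The quantum energy of the hedgehog has a minimum precisely for $-\kappa_-<\kappa\le\kappa_+$, provided that $2m_\pi\le eF_\pi$. An ordering constant can therefore remove the infrared problem, as proposed in ref. 4, but only up to the collapse threshold (25). In the chiral limit the Nucleon and Delta masses can both be fitted with true minima. The fit requires $e<4.76$ and a Nucleon tail that decays with at least about twice the physical pion mass.

These results concern hedgehog profiles and the levels (2). They do not address deformations that break spherical symmetry$^{8}$ or the correction of ref. 9. Within this setting two questions remain open: whether the countable exceptional set for uniqueness at negative $\kappa$ is empty, and what happens above $\kappa_+$ when $2m_\pi>eF_\pi$.
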